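\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Pol}{\mathscr{P}}

\title[Toeplitz operators via holonomic functions]{Toeplitz operators on the Fock space via holonomic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Berger--Coburn conjecture and the reproducing kernel thesis are now known to fail on the Fock space. We prove that both hold for every tempered symbol which is holonomic, that is, which satisfies linear differential equations with polynomial coefficients off an algebraic hypersurface. Such a symbol may be unbounded, discontinuous and highly oscillatory. More generally, a finite sum of products of these Toeplitz operators is bounded, compact, or in the Schatten $p$-class, $0<p<\infty$, exactly when its Berezin transform is bounded, vanishes at infinity, or is in $L^p$. Neither hypothesis on the symbols can be dropped. We obtain the same criteria, with $p\geq1$, for a Toeplitz operator with an integrable holonomic symbol on a bounded symmetric domain.
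\end{abstract}
\maketitle

\section{Introduction}
Fix $\alpha>0$ and write $dv$ for Lebesgue measure on $\C^n=\R^{2n}$. The Fock space $F^2_\alpha$ is the space of entire functions which are square integrable for
$$d\lambda_\alpha(z)=\Big(\frac{\alpha}{\pi}\Big)^ne^{-\alpha|z|^2}dv(z).$$
Its reproducing kernels and their normalizations are
$$K_z(w)=e^{\alpha\langle w,z\rangle},\qquad k_z=e^{-\frac{\alpha}{2}|z|^2}K_z.$$
The Toeplitz operator with symbol $g$ and the heat transform of $g$ are
$$T_gf(z)=\int_{\C^n}gf\overline{K_z}\,d\lambda_\alpha,\qquad
\Ht_tg(z)=\frac{1}{(\pi t)^n}\int_{\C^n}g(w)e^{-|z-w|^2/t}dv(w).$$
For an operator $A$ we put
$$\tilde A(z,w)=\langle Ak_z,k_w\rangle,\qquad \tilde A(z)=\tilde A(z,z).$$
The second function is the Berezin transform of $A$. For $A=T_g$ it equals $\Ht_{1/\alpha}g$. We denote the Schatten $p$-class by $\Sp_p$, and $\Sp_\infty$ will mean the class of all bounded operators.

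The basic problem is to decide from $g$ whether $T_g$ is bounded. Berger and Coburn \cite{BC} proved that it is sufficient for $\Ht_tg$ to be bounded for one $t<\frac1{2\alpha}$, and necessary for $\Ht_tg$ to be bounded for all $t>\frac1{2\alpha}$. They conjectured that boundedness at $t=\frac1{2\alpha}$ is the exact condition. Bauer, Coburn and Isralowitz \cite{BCI} made the corresponding conjecture for compactness. Wu and Zheng \cite{WZ} decomposed $T_g$ in frequency and showed that it is bounded when
\begin{equation}\label{WZ}
\sup_{z}\int_{|w-z|<1}|\partial^a\Ht_{\frac1{2\alpha}}g(w)|\,dv(w)<\infty\qquad\text{for all }|a|\leq2n+1.
\end{equation}

Looi \cite{Looi} has disproved both conjectures in both directions. Further counterexamples are due to Virtanen \cite{Vir} and to Yan and Zheng \cite{YZ}. Virtanen also showed that, for $1\leq p<\infty$, the equivalence of $T_g\in\Sp_p$ with $\Ht_{1/(2\alpha)}g\in L^p$ holds in general only for $p=2$. Yan and Zheng characterized boundedness by an infinite sequence of iterated kernels, and showed that no single one of them suffices. In particular, boundedness cannot be tested on the functions $k_z$; this is the failure of the reproducing kernel thesis.

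The Berger--Coburn conjecture is known to hold for nonnegative symbols \cite{BC}, for symbols in $BMO^1$ \cite{BCI}, for symbols depending only on $\Re z$ (see \cite{YZ}), and for exponentials of quadratic polynomials \cite{CHS,Xiong}. These results either limit the cancellation in the symbol or rest on an exact computation. We will prove a stronger form of the conjecture for a class which contains most of the explicit symbols of polynomial growth, and in which cancellation is not limited.

To state the results we need two definitions. A function $f$ on $\R^m$ is \emph{holonomic} if there is a real polynomial $P\not\equiv0$ such that $f$ is smooth on $\{P\neq0\}$ and satisfies there, for each $j=1,\dots,m$, an equation
$$\sum_{k=0}^{r_j}p_{jk}(x)\,\partial_j^kf(x)=0$$
whose coefficients are polynomials, not all zero. Such functions are also called piecewise $D$-finite. Nothing is required across $\{P=0\}$. A function on a semialgebraic set is extended by zero. Holonomic functions form an algebra. It contains every semialgebraic function $\psi$, hence the indicator of every set defined by polynomial inequalities. It also contains $e^{\psi}$, $e^{i\psi}$, $|\psi|^a$ and $\log|\psi|$, and the Bessel, Airy and hypergeometric functions of $\psi$.

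A symbol $g$ is \emph{tempered} if $(1+|z|)^{-N}g\in L^1(dv)$ for some $N$. Then $T_g$ maps the space of entire functions $f$ with $fe^{-\alpha|z|^2/2}$ rapidly decreasing into itself. This dense space contains every $k_z$, and we use it as the domain of all sums and products.

Our main theorem is the following.

\begin{theorem}\label{main}
Let $A$ be a finite sum of finite products of Toeplitz operators on $F^2_\alpha$ with tempered holonomic symbols. For $0<p\leq\infty$ the following are equivalent:
\begin{enumerate}
\item $A$ extends to an operator in $\Sp_p$;
\item $\tilde A(z)$ is in $L^p(\C^n,dv)$;
\item $(1+|z-w|)^M\tilde A(z,w)$ is in $L^p(\C^n\times\C^n)$ for every $M$.
\end{enumerate}
Moreover, $A$ extends to a compact operator if and only if $\tilde A(z)\to0$ as $|z|\to\infty$. In that case $A\in\Sp_p$ for some $p<\infty$.
\end{theorem}

{\bf Remarks.} The factors of $A$ need not be bounded. Thus the theorem applies to products $T_fT_g$, to commutators, and to Hankel products $T_{\bar fg}-T_{\bar f}T_g$ when $\bar fg$ is also tempered. By (3) and the theorem of Xia \cite{Xia} on localized operators, $A$ lies in the Toeplitz algebra generated by bounded symbols as soon as its Berezin transform is bounded.

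Both hypotheses are needed. In Section 6 we give unbounded Toeplitz operators with bounded Berezin transform whose symbols grow arbitrarily slowly. We give others whose symbols are holonomic and $O(e^{|z|^\varepsilon})$. The theorem is qualitative: it does not bound $\|A\|$ by a universal multiple of $\|\tilde A\|_\infty$.

For one Toeplitz operator, the theorem shows that there is no critical time.

\begin{corollary}\label{cor}
Let $g$ be tempered and holonomic, and let $1\leq p\leq\infty$. Then $T_g\in\Sp_p$ if and only if $\Ht_tg\in L^p$ for one, or equivalently for every, $t>0$. Likewise $T_g$ is compact if and only if $\Ht_tg$ vanishes at infinity for one, or equivalently for every, $t>0$. Condition \eqref{WZ} is necessary and sufficient for $T_g$ to be bounded.
\end{corollary}
\begin{proof}
We have
$$k_{z+y}(u)\overline{k_{z-y}(u)}e^{-\alpha|u|^2}=e^{-\alpha|u-z|^2-\alpha|y|^2+2i\alpha\Im\langle u,y\rangle}.$$
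A Gaussian integration in $y$ therefore gives
$$\Ht_{\frac1{2\alpha}}g(z)=\Big(\frac{2\alpha}{\pi}\Big)^n\int_{\C^n}\widetilde{T_g}(z+y,z-y)e^{-2i\alpha\Im\langle z,y\rangle}dv(y).$$
Suppose $\Ht_tg\in L^p$ and use Theorem \ref{main} with $\alpha=1/t$. Condition (3) and H\"older's inequality give $\Ht_{t/2}g\in L^p$. By iteration and the semigroup property, $\Ht_sg\in L^p$ for all $s>0$. This proves the first assertion.

By Theorem \ref{main}, $\Ht_tg$ vanishes at infinity exactly when it is in $L^p$ for some $p\in[1,\infty)$, and this does not depend on $t$. Finally, \eqref{WZ} holds if $\Ht_{1/(4\alpha)}g$ is bounded, and its case $a=0$ makes $\Ht_{1/\alpha}g$ bounded.
\end{proof}

So the conjectures of \cite{BC} and \cite{BCI} are true for tempered holonomic symbols.

The method does not depend on the Gaussian. Let $D\subset\C^n$ be an irreducible bounded symmetric domain, for instance the unit ball. Let $A^2(D,\mu)$ be one of its standard weighted Bergman spaces, with normalized kernels $k_z$, and let $\omega$ be the invariant measure. For $g\in L^1(\mu)$, the operator $T_g$ is defined by the form $\int gf_1\overline{f_2}\,d\mu$ on bounded holomorphic functions. Its Berezin transform is $\tilde g(z)=\int g|k_z|^2d\mu$.

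\begin{theorem}\label{bergman}
Let $g\in L^1(D,\mu)$ be holonomic and let $1\leq p\leq\infty$. Then $T_g\in\Sp_p$ if and only if $\tilde g\in L^p(D,\omega)$. Moreover, $T_g$ is compact if and only if $\tilde g(z)\to0$ as $z\to\partial D$.
\end{theorem}

For bounded symbols the compactness criterion is due to Axler and Zheng \cite{AZ} and Engli\v s \cite{Eng}. Zorboska \cite{Zor} proved it for $BMO^1$ symbols on the disk. Whether it holds for integrable symbols was asked in \cite{Zor} and \cite{BI}, and Looi \cite{Looi2} showed that in general it does not.

Let us describe the proof. The function $\tilde A(z,w)$ is holonomic, and up to a Gaussian factor it is the analytic continuation of $\tilde A(z)$. Analytic continuation propagates a bound away from the diagonal, but with a small loss. We show that for holonomic functions a sufficiently small loss is no loss at all. The main tool is the theorem of Kedlaya \cite{Ked} and Mochizuki \cite{Moc} on irregular connections. Its use for asymptotic expansions of holonomic distributions is due to Sabbah and Mochizuki; see \cite{Sab}. Reading integrability from finitely many terms $t^a(\log t)^k$, and separating terms with different oscillations, are ideas found in \cite{CM} and \cite{CCMRS} for functions built from subanalytic ones.

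The plan of the paper is as follows. In Section 2 we decompose a holonomic function into oscillating terms with power-logarithmic amplitudes. In Section 3 we derive two estimates from this decomposition and prove the boundedness criterion. Section 4 treats Schatten classes and compactness, Section 5 proves Theorem \ref{bergman}, and Section 6 contains the examples.

\section{Decomposition}
We identify functions which agree off an algebraic hypersurface. By the Leibniz rule, $f$ is holonomic exactly when its partial derivatives span a finite-dimensional space over the field $\C(x)$. So the class is closed under sums, products and conjugation. The derivatives of finitely many semialgebraic functions generate a finite-dimensional algebra over $\C(x)$. With the chain rule, this gives the examples in the introduction. It also shows that $f\circ\Psi$ is holonomic if $f$ is holonomic and $\Psi$ is a semialgebraic submersion. These facts are standard; compare \cite{Zei}.

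Let $f\neq0$ be holonomic. Let $\mathbf f$ be a column of derivatives of $f$, beginning with $f$, which is a basis of that space. After replacing $P$ by a multiple, we have on $\{P\neq0\}$
\begin{equation}\label{system}
\partial_j\mathbf f=\Lambda_j\mathbf f,\qquad j=1,\dots,m,
\end{equation}
where the $P\Lambda_j$ are polynomial matrices. The system is integrable, because the entries of $\mathbf f$ are independent over $\C(x)$. We call $f$ \emph{moderate} if $|f|\leq C(1+|x|)^N|P|^{-N}$ for some $C$ and $N$.

\begin{lemma}\label{interior}
There are $c,C,N>0$ such that, with $r(x)=c|P(x)|(1+|x|)^{-N}$,
$$|\mathbf f(x)|\leq Cr(x)^{-N}\int_{B(x,r(x))}|f|\qquad\text{whenever }P(x)\neq0.$$
If $f$ is moderate, so is $\mathbf f$.
\end{lemma}
\begin{proof}
For $N$ large and $c$ small we have $r(x)\leq1$, and on the ball we have $|P|\geq|P(x)|/2$ and $r(x)\sum\|\Lambda_j\|\leq1/4$. Gronwall's inequality gives $|\mathbf f-\mathbf f(x)|\leq|\mathbf f(x)|/2$ there. Now average $\mathbf f$ against a nonnegative bump function of integral one adapted to the ball, and integrate by parts. The last assertion follows from the estimate.
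\end{proof}

Let $W_m$ be the algebra of differential operators on $\R^m$ with polynomial coefficients. A distribution $u$ generates a holonomic $W_m$-module if
\begin{equation}\label{dim}
\dim_{\C}\operatorname{span}\{x^a\partial^bu:|a|+|b|\leq k\}=O(k^m).
\end{equation}
We use two results of Bernstein \cite{Ber}; see also \cite[Chapter 1]{Bj}. Submodules and quotients of holonomic modules are holonomic. If $\mathcal M$ is a holonomic module in the variables $(x,w)$, then $\mathcal M/\sum_i\partial_{w_i}\mathcal M$ is a holonomic module in the variables $x$. The power of $P$ in the next proof is also his device.

\begin{lemma}\label{integral}
Let $f(x,w)$ be holonomic, and suppose that $\int|f(x,w)|\,dw$ is locally bounded in $x$. Then $I(x)=\int f(x,w)\,dw$ agrees almost everywhere with a holonomic function.
\end{lemma}
\begin{proof}
We first show that a locally integrable holonomic function $f$ on $\R^m$ satisfies \eqref{dim} as a distribution. Fix $k$ and put $u_s=|P|^{2s}f$. For large real $s$, Lemma \ref{interior} shows that $u_s$ is of class $C^k$, with all derivatives up to order $k$ vanishing on $\{P=0\}$. By \eqref{system}, for $|a|+|b|\leq k$,
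$$x^a\partial^bu_s=|P|^{2s}P^{-k}\,q\cdot\mathbf f,$$
where $q$ is a row of polynomials of degree at most $Ck$. So these distributions span a space of dimension at most $C'k^m$, where $C'$ does not depend on $k$ or $s$.

This bound says that certain determinants $\det\big((x^a\partial^bu_s,\chi_j)\big)$, with test functions $\chi_j$, vanish. They are holomorphic for $\Re s>0$, so they vanish for all $s>0$. Letting $s\to0$ gives \eqref{dim} for $f$.

Now let $f(x,w)$ be as in the lemma. After substituting $w_i/(1-w_i^2)$ for $w_i$, with $|w_i|<1$, we may assume that $f$ has bounded support in $w$. Then $f$ is locally integrable and generates a holonomic module $\mathcal M$. Integration in $w$ is defined on $\mathcal M$ and annihilates $\sum\partial_{w_i}\mathcal M$. Hence $I$ satisfies \eqref{dim}, where $m$ is now the number of variables $x$.

For each $j$ there are at least $ck^{m+1}$ operators $x^a\partial_j^b$ with $|a|+b\leq k$. So $I$ satisfies a nontrivial equation in $\partial_j$ with polynomial coefficients. Off the zeros of the leading coefficients of these equations, finitely many derivatives of $I$ satisfy a system of the form \eqref{system}. Therefore $I$ is smooth there.
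\end{proof}

The next statement combines two published theorems. The existence of good formal structures after blowing up is due to Kedlaya \cite{Ked} and Mochizuki \cite[Chapter 16]{Moc}. Their lifting to sectors is due to Majima, Sabbah and Mochizuki; see \cite[Chapters 11 and 12]{Sab}.

\begin{theorem}\label{KM}
Let \eqref{system} be an integrable system on $\C^m$ with rational coefficients and poles in $\{P=0\}$. There are a smooth projective variety $Z$, a normal crossing divisor $Z_0\subset Z$, and a birational morphism $Z\to\mathbb P^m$ which maps $Z\setminus Z_0$ isomorphically onto $\C^m\setminus\{P=0\}$, with the following property.

Near any point of $Z$, take coordinates in which $Z_0=\{t_1\cdots t_l=0\}$. For a suitable integer $q\geq1$ put $t_i=\tau_i^q$ and $\tau_i=r_ie^{i\vartheta_i}$ for $i\leq l$, and $t_i=\tau_i$ for $i>l$. On a small sector around any given direction $\vartheta$, the pulled back system has a fundamental matrix
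\begin{equation}\label{fund}
G\,\tau_1^{C_1}\cdots\tau_l^{C_l}\operatorname{diag}(e^{\phi_1},e^{\phi_2},\dots).
\end{equation}
Here the $C_i$ are constant matrices, and the $\phi_j$ are meromorphic in $\tau$ with poles in $\{\tau_1\cdots\tau_l=0\}$. After multiplication by a power of $r_1\cdots r_l$, both $G$ and $G^{-1}$ are $C^\infty$ in $(r,\vartheta,\tau_{l+1},\dots,\tau_m)$ up to $r_1\cdots r_l=0$.
\end{theorem}

We need a real form of this theorem. A function on $(0,2)^m$ is called \emph{monomial}, with exponent $\gamma\in\mathbb Z^m$, if it equals $u^\gamma e(u)$ with $e$ real analytic and without zeros near $[0,2]^m$. Exponents are ordered componentwise. Let $\Pol$ be the algebra of finite sums of products
\begin{equation}\label{term}
u^a(\log u)^k\,b(u),\qquad a\in\C^m,\quad k\in\mathbb Z_+^m,\quad b\in C^\infty([0,2]^m),
\end{equation}
where $(\log u)^k=\prod_i(\log u_i)^{k_i}$.

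\begin{proposition}\label{normal}
Let $f$ be a moderate holonomic function on $\R^m$. Let $\rho$ and $\eta$ be nonzero real rational functions whose denominators divide $P$. There are finitely many analytic maps $\Phi:(0,2)^m\to\{P\neq0\}$ such that the sets $\Phi((0,1)^m)$ cover $\R^m$ up to a null set, and each $\Phi$ has the following properties.
\begin{enumerate}
\item[(i)] The functions $\rho\circ\Phi$ and $\eta\circ\Phi$ are monomial, and each coordinate of $\Phi$ is monomial or zero.
\item[(ii)] The Jacobian of $\Phi$ is $u^\sigma J(u)$, where $\sigma\in\mathbb Z^m$ and $J$ is analytic near $[0,2]^m$ and not divisible by any $u_i$. The number of noncritical points in a fiber of $\Phi$ is bounded.
\item[(iii)] $f\circ\Phi=\sum_je^{i\theta_j}B_j$ is a finite sum with $B_j\in\Pol$ and $\theta_j$ real. Each $\theta_j-\theta_k$ is monomial or zero. The exponents of these differences, together with $0$, are totally ordered.
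\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $f\neq0$. By compactness, Theorem \ref{KM} gives finitely many compact boxes in the variables $(r,\vartheta,\tau_{l+1},\dots,\tau_m)$ on which \eqref{fund} holds. They come with analytic maps $\varpi$ to $\mathbb P^m$ which are local diffeomorphisms where $r_1\cdots r_l>0$. The images of these parts cover $\C^m\setminus\{P=0\}$.

In one box, let $S$ be the set where $r_1\cdots r_l>0$ and $\varpi\in\R^m$. It is semianalytic, of dimension at most $m$, and we may discard it if its dimension is smaller. By the uniformization theorem \cite[Theorem 0.1]{BM}, $\overline S$ is the image of a compact real analytic $m$-manifold $Y$ under an analytic map $\psi$. Put $\Phi=\varpi\circ\psi$. Discard the components of $Y$ on which $r_1\cdots r_l$ vanishes identically or $\Phi$ has rank less than $m$ everywhere. By Sard's theorem this loses only a null subset of $\R^m$.

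Consider on $Y$ the pullbacks of
$$1,\quad r_i,\quad x_i,\quad P,\quad\rho,\quad\eta,\quad\Re\phi_j,\quad\Im(\phi_j-\phi_k).$$
They become analytic after multiplication by a common power of $r_1\cdots r_l$. By resolution of singularities \cite[Corollary 4.9]{BM}, we may replace $Y$ so that these analytic functions and their pairwise differences are zero or locally normal crossings. At each point their exponents are then totally ordered \cite[Lemma 4.7]{BM}.

Cover $Y$ by finitely many coordinate cubes $(-1,1)^m$ such that all this holds near $[-2,2]^m$, and split the cubes into orthants. This gives the maps $\Phi$ and property (i). The form of the Jacobian follows from (i). The number of components of the fibers of an analytic map on a compact manifold is bounded \cite[Theorem 3.14]{BM}, which completes (ii).

On the connected set $(0,2)^m$, the column $\mathbf f\circ\Phi$ is the matrix \eqref{fund} applied to a constant vector $(c_j)$. The entries of $G\tau_1^{C_1}\cdots\tau_l^{C_l}$ and of its inverse are in $\Pol$. By Lemma \ref{interior}, $\mathbf f\circ\Phi$ is bounded by a negative power of $u_1\cdots u_m$. Hence so is each $c_je^{\phi_j}$.

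If $c_j\neq0$, it follows that $\Re\phi_j$ is either analytic near $[0,2]^m$, or negative and monomial with exponent $\leq0$. In both cases $e^{\Re\phi_j}$ is smooth on $[0,2]^m$. This gives (iii) with $\theta_j=\Im\phi_j$.
\end{proof}

\section{Estimation}
In this section we first estimate the sums in Proposition \ref{normal}(iii). We then apply the result to holonomic functions depending on a parameter. A \emph{weight} is a function $w(t)=t^s|\log t|^k$ with $s\in\R$ and $k\in\mathbb Z_+$.

\begin{lemma}\label{one}
For small $t>0$ let $f(t)=\sum_ce^{i\theta_c(t)}f_c(t)$ be a finite sum with $\theta_c$ real. Suppose that $\theta_c-\theta_{c'}$ is meromorphic at $0$, with a pole there, whenever $c\neq c'$. Suppose that each $f_c$ has an asymptotic expansion in terms $t^a(\log t)^k$, and that not all the expansions vanish. Let the weight $w$ be the modulus of a largest term which occurs. Then $f=O(w)$, and there is $T>1$ such that, for each $0<p\leq\infty$,
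\begin{equation}\label{lower}
\liminf_{\varepsilon\to0}\|f/w\|_{L^p([\varepsilon,T\varepsilon],\,dt/t)}>0.
\end{equation}
In particular, if $f=O(w')$ for a weight $w'$, then every term occurring in any $f_c$ is $O(w')$.
\end{lemma}
\begin{proof}
We have $f/w=\sum a_{c,b}e^{i\theta_c}t^{ib}+o(1)$. The sum is finite, the $b$ are real, and the coefficients are not all zero. Integrate the squared modulus of the sum over $[\varepsilon,T\varepsilon]$ against $dt/t$.

The diagonal terms give $\log T\sum|a_{c,b}|^2$. The cross terms with the same $c$ are bounded independently of $T$ and $\varepsilon$. The cross terms with different $c$ tend to zero with $\varepsilon$, by one integration by parts. So \eqref{lower} holds for $p=2$ when $T$ is large. Since $f/w$ is bounded, it holds for every $p$.
\end{proof}

Let $f=\sum_je^{i\theta_j}B_j$ be as in Proposition \ref{normal}(iii), and let $u^0\in[0,1]^m$. Number the variables so that the vanishing coordinates of $u^0$ are the first $l$. We work on a small box $U=(0,\varepsilon)^l\times U'$ at $u^0$. Here $\varepsilon<1$, and $U'$ is a small neighborhood of $(u^0_{l+1},\dots,u^0_m)$. From now on $\Pol$ refers to this box, with $b\in C^\infty(\overline U)$ in \eqref{term}. After merging the terms whose phases differ by a function analytic at $u^0$, we have
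\begin{equation}\label{phases}
\theta_j-\theta_k=u^{-\gamma_{jk}}e_{jk}(u),\qquad\gamma_{jk}\in\mathbb Z_+^l\setminus\{0\},\qquad j\neq k.
\end{equation}
The $e_{jk}$ are analytic without zeros near $\overline U$, and the $\gamma_{jk}$ are totally ordered.

Fix $i\leq l$. Put $j$ and $k$ in the same \emph{$i$-class} if $\theta_j-\theta_k$ has no pole in $u_i$. In each class $c$ choose one phase $\theta_c$. Then
\begin{equation}\label{classes}
f=\sum_ce^{i\theta_c}f_c,\qquad f_c=\sum_{j\in c}e^{i(\theta_j-\theta_c)}B_j.
\end{equation}
As a function of $t=u_i$, with the other variables fixed, this has the form in Lemma \ref{one}. The expansions are locally uniform in the other variables.

The next lemma turns estimates on lines, with no uniformity, into a uniform estimate.

\begin{lemma}\label{corner}
Let $w_1,\dots,w_l$ be weights. Suppose that for each $i\leq l$, and each fixed value of the other variables, $f=O(w_i(u_i))$ as $u_i\to0$. Then
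$$|f(u)|\leq Cw_1(u_1)\cdots w_l(u_l)\qquad\text{on }U.$$
\end{lemma}
\begin{proof}
For $B\in\Pol$, let $[B]_{i,a,k}$ be the coefficient of $u_i^a(\log u_i)^k$ in the expansion of $B$ as $u_i\to0$. It is a function of the same type in the other variables. We call $B$ \emph{flat in $u_i$} if all these coefficients vanish.

Call the term $u_i^a(\log u_i)^k$ \emph{large} if it is not $O(w_i)$. Let $\Pi_iB$ be the finite sum of the large terms of the expansion, with their coefficients. On a product \eqref{term}, $\Pi_i$ replaces $b$ by a Taylor polynomial in $u_i$. So the $\Pi_i$ preserve $\Pol$, commute with each other, and preserve flatness in any variable. Taylor's formula gives
\begin{equation}\label{good}
|B^0|\leq Cw_1\cdots w_l,\qquad\text{where }B^0=(I-\Pi_1)\cdots(I-\Pi_l)B.
\end{equation}

We also need the following observation. If $B$ is flat in every variable in which $\theta_j-\theta_k$ has a pole, then
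\begin{equation}\label{absorb}
e^{i(\theta_j-\theta_k)}B\in\Pol.
\end{equation}
Indeed, let $u_h$ be such a variable. From each $b$ in a representation of $B$, subtract a Borel sum of its Taylor series in $u_h$. Use a common cutoff $\chi_a(u_h)$ for all the terms whose total power of $u_h$ is $a$. What is subtracted from $B$ is
$$\sum_{a,k}\chi_a(u_h)u_h^a(\log u_h)^k[B]_{h,a,k}=0.$$
So we may assume that every $b$ is flat in $u_h$. This operation keeps any flatness of the $b$ in other variables. We may therefore assume that every $b$ is flat in all the pole variables. Then $e^{i(\theta_j-\theta_k)}b$ is smooth on $\overline U$, which proves \eqref{absorb}.

We now use induction on the number of phases. If there is only one, Lemma \ref{one} gives $\Pi_iB_1=0$ for every $i$, and \eqref{good} applies.

Otherwise, let $\gamma_{12}$ be the least of the $\gamma_{jk}$, and let $h$ be any index with $(\gamma_{12})_h>0$. Every difference \eqref{phases} has a pole in $u_h$. We claim that $\Pi_iB_j$ is flat in $u_h$ for all $i$ and $j$.

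For $i=h$ the classes are singletons, so Lemma \ref{one} gives $\Pi_hB_j=0$. Let $i\neq h$, let $c$ be an $i$-class, and put $\delta_j=(\theta_j-\theta_c)|_{u_i=0}$ for $j\in c$. By Lemma \ref{one}, the coefficient in $f_c$ of each large term $u_i^a(\log u_i)^k$ vanishes. That is,
$$\sum_{j\in c}e^{i\delta_j}\Big([B_j]_{i,a,k}+\sum_{r\geq1}q_{j,r}[B_j]_{i,a-r,k}\Big)=0,$$
where each $q_{j,r}$ is an analytic function divided by a power product of the remaining variables. The terms with indices $(a-r,k)$ are large as well. By induction on $\Re a$, we may assume that their coefficients are flat in $u_h$. Hence, for fixed values of the remaining variables,
$$\sum_{j\in c}e^{i\delta_j}[B_j]_{i,a,k}=O(u_h^M)\qquad\text{for every }M.$$
The differences of the $\delta_j$ still have poles in $u_h$, because the $e_{jk}$ have no zeros. By Lemma \ref{one}, each $[B_j]_{i,a,k}$ is flat in $u_h$. This proves the claim.

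Thus $B_j'=B_j-B_j^0$ is flat in every variable in which $\theta_2-\theta_1$ has a pole. By \eqref{absorb}, the first two terms of $f'=\sum_je^{i\theta_j}B_j'$ can be merged into one. By \eqref{good}, $|f-f'|\leq Cw_1\cdots w_l$. So $f'$ satisfies the hypothesis of the lemma and has fewer phases. This completes the induction.
\end{proof}

Let $X\subset\R^m$ be an open semialgebraic set. Let $\rho$ be a rational function, defined on $X$, with $\rho\geq1$ and $|x|\leq C\rho(x)$ on $X$. Fix $0<p\leq\infty$, and put
$$X_R=\{x\in X:\rho(x)\leq R\},\qquad\eta(y)=1+|y|^2,\qquad\|V\|_{R,E}=\|V\|_{L^p(X_R\times E)}.$$
All bounds in $R$ refer to $R\to\infty$.

\begin{proposition}\label{gap}
Let $V(x,y)$ be holonomic on $X\times\R^d$ and let $N\geq0$. There are $\delta,\kappa,L>0$, depending only on $V,\rho,N$ and $p$, with the following property. Suppose that
\begin{equation}\label{apriori}
|V(x,y)|\leq C\rho(x)^N\eta(y)^{-M}
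\end{equation}
for some $C$ and some $M\geq0$. Let $O\subset\R^d$ be open, and let either $E$ be a compact subset of $O$, or $E=O=\R^d$.
\begin{enumerate}
\item[(a)] If $\|V\|_{R,B}=O(R^\delta)$ for all compact $B\subset O$, then $\|\eta^{M-L}V\|_{R,E}=O((\log R)^\kappa)$.
\item[(b)] If $\|V\|_{R,B}=O((\log R)^\delta)$ for all compact $B\subset O$, then $\eta^{M-L}V\in L^p(X\times E)$.
\item[(c)] Let $p=\infty$ and let $E$ be compact. If $V\to0$ as $\rho(x)\to\infty$, locally uniformly in $y\in O$, then $|V|\leq C\rho^{-\delta}$ almost everywhere on $X\times E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Proposition \ref{normal} to $V$, with $P$ vanishing on $\partial X\times\R^d$. The image of each $\Phi$ lies in $X\times\R^d$ or is disjoint from it. Fix a map of the first kind and put $f=V\circ\Phi$. Since $\rho,\eta\geq1$, we have
$$\rho\circ\Phi\approx u^{-\beta},\qquad\eta\circ\Phi\approx u^{-\beta'},\qquad\beta,\beta'\geq0.$$
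Let $u^0$ be in the closure of $\{u\in(0,1)^{m+d}:\Phi(u)\in X\times E\}$. By compactness, it is enough to prove the conclusions on $\Phi(U)$ for one box $U$ at $u^0$.

If $E$ is compact, then $\eta\circ\Phi$ is bounded along a sequence tending to $u^0$. So $\beta_i'=0$ for all $i\leq l$. Then $y\circ\Phi$ is bounded near $u^0$, hence analytic there. In this case we take $U$ so small that $y\circ\Phi$ maps it into a compact subset of $O$.

For each $i\leq l$ we choose a weight $w_i(t)=t^{s_i}|\log t|^{k_i}$ which satisfies the hypothesis of Lemma \ref{corner}, and we put
$$e_i=s_i+(L-M)\beta_i'+\frac{\sigma_i+1}{p}.$$

\emph{Case 1: $\beta_i'>0$.} By \eqref{apriori} we may take $s_i=M\beta_i'-N\beta_i$ and $k_i=0$. Then $e_i=L\beta_i'-N\beta_i+(\sigma_i+1)/p$. We choose $L$, independently of $M$, so that all these numbers are positive.

\emph{Case 2: $\beta_i=\beta_i'=0$.} By \eqref{apriori} we may take $w_i=1$. Near the interior of the face $u_i=0$ the map $\Phi$ is bounded, hence analytic. So $\sigma_i\geq0$. Thus $e_i>0$ if $p<\infty$, and $e_i=k_i=0$ if $p=\infty$.

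\emph{Case 3: $\beta_i>0$ and $\beta_i'=0$.} If all the expansions of the $f_c$ in \eqref{classes} vanish on the face $u_i=0$ of $U$, take $s_i$ large and $k_i=0$. Otherwise let $w_i$ be the modulus of a largest term whose coefficient does not vanish identically on that face.

In the latter case, choose an interior point of the face at which this coefficient and $J$ are both nonzero. The proof of \eqref{lower} is uniform on the lines through a neighborhood of this point. On these lines $\rho\circ\Phi\approx u_i^{-\beta_i}$, the Jacobian is comparable to $u_i^{\sigma_i}$, and $y\circ\Phi$ stays in a compact set $B\subset O$. Sum \eqref{lower} over consecutive intervals and use the bound on the fibers of $\Phi$. We get
\begin{equation}\label{growth}
\|V\|_{R,B}\gtrsim R^{-e_i/\beta_i}\quad\text{if }e_i<0,\qquad
\|V\|_{R,B}\gtrsim(\log R)^{k_i+1/p}\quad\text{if }e_i=0.
\end{equation}

The possible values of $e_i$ lie in finitely many cosets of $\mathbb Z$, and the $k_i$ are bounded. These cosets and this bound are determined by the decomposition alone, and not by $u^0,O,E$ or $M$. Choose $\delta<1$ smaller than all the possible nonzero values of $|e_i|/\beta_i$, and smaller than $1/p$ if $p<\infty$.

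By \eqref{growth}, the hypothesis of (a) forces $e_i\geq0$. The hypothesis of (b) forces $e_i>0$, or else $p=\infty$ and $e_i=k_i=0$. Under the hypothesis of (c), \eqref{lower} gives $s_i>0$, and hence $s_i>\delta\beta_i$.

Now Lemma \ref{corner} gives, on $U$,
$$|(\eta^{M-L}V)\circ\Phi|\,|u^\sigma J|^{1/p}\leq C\prod_{i\leq l}u_i^{e_i-1/p}|\log u_i|^{k_i}.$$
Under the hypothesis of (b), the right side is in $L^p(U)$. This proves (b). For (a), note that $\rho\circ\Phi\leq R$ implies $u_i\geq c/R$ for the indices of Case 3. So the $L^p$ norm over this set is at most a fixed power of $\log R$. For (c), only Cases 2 and 3 occur, and the right side is at most $Cu^{\delta\beta}\approx(\rho\circ\Phi)^{-\delta}$.
\end{proof}

The next lemma is a form of the classical two-constants theorem. Let $Q=[-s,s]^d$. Let $\Delta\subset\C^d$ be the closed polydisc of radius $4s$ about $0$, and let $Q_r$ be the open $r$-neighborhood of $Q$ in $\C^d$.

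\begin{lemma}\label{two}
For each $0<\theta<1$ there are $r\in(0,s)$ and $C$ such that every $h$ holomorphic near $\Delta$ satisfies
$$\sup_{Q_r}|h|\leq C\|h\|_{L^p(Q)}^{1-\theta}\big(\sup_\Delta|h|\big)^\theta.$$
\end{lemma}
\begin{proof}
We may assume that $\sup_\Delta|h|=1$ and that $\varepsilon=\|h\|_{L^p(Q)}$ lies in $(0,1/2)$. Choose $k$ with $2^{-k}\leq\varepsilon<2^{1-k}$. Let $h_k$ be the Taylor polynomial of $h$ of degree less than $k$. On $\frac12\Delta$ we have $|h-h_k|\leq2^{1-k}\leq2\varepsilon$. So $\|h_k\|_{L^p(Q)}\leq C\varepsilon$.

By Markov's inequality, $|h_k|$ is at least half of its maximum over $Q$ on a subset of $Q$ of measure $ck^{-2d}$. Hence $\sup_Q|h_k|\leq Ck^{2d/p}\varepsilon$. Bernstein's inequality for ellipses, applied in each variable, gives $\sup_{Q_r}|h_k|\leq b(r)^k\sup_Q|h_k|$, where $b(r)\to1$ as $r\to0$. If $b(r)<2^\theta$, then $\sup_{Q_r}|h|\leq C\varepsilon^{1-\theta}$.
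\end{proof}

\begin{proposition}\label{propagate}
Let $\Omega\subset\C^d$ be a convex open semialgebraic set which contains a real cube $Q^0$ centered at $0$. Let $F(x,\zeta)$ be continuous and holonomic on $X\times\Omega$, and holomorphic in $\zeta$. For compact $E\subset\Omega$ put $F_E(x)=\sup_{\zeta\in E}|F(x,\zeta)|$, and suppose that each $F_E$ is bounded by a constant times a power of $\rho$. Let $\|F\|_{R,Q^0}$ be taken with respect to $d$-dimensional measure on $Q^0$.
\begin{enumerate}
\item[(a)] If $\|F\|_{R,Q^0}=O(R^\varepsilon)$ for every $\varepsilon>0$, then for each $E$ the norm $\|F_E\|_{L^p(X_R)}$ grows at most like a power of $\log R$.
\item[(b)] If $\|F\|_{R,Q^0}=O((\log R)^\varepsilon)$ for every $\varepsilon>0$, then each $F_E$ is in $L^p(X)$.
\item[(c)] If $F_{Q^0}$ is bounded and tends to $0$ as $\rho\to\infty$, then $|F(x,0)|\leq C\rho(x)^{-\delta}$ for some $\delta>0$.
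\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $E$ is convex and contains $0$. Choose $s$ so small that $Q\subset Q^0$ and $E+\Delta$ lies in the interior of a compact polytope $E'\subset\Omega$. Let $\delta$ be given by Proposition \ref{gap} for $V=F\mathbf 1_{E'}$, with $\C^d=\R^{2d}$ and $M=0$. For $\zeta\in E$, Lemma \ref{two} and H\"older's inequality give
\begin{equation}\label{holder}
\|F_{\zeta+Q_r}\|_{L^p(X_R)}\leq C\|F\|_{R,\zeta+Q}^{1-\theta}\,\|F_{E'}\|_{L^p(X_R)}^\theta.
\end{equation}

(a) Since $X_R$ has measure $O(R^m)$, we have $\|F_{E'}\|_{L^p(X_R)}=O(R^{N'})$ for some $N'$. Fix $\theta$ with $\theta N'<\delta$, and the corresponding $r$. Call $\zeta\in E$ good if $\|F\|_{R,\zeta+Q}=O(R^\varepsilon)$ for every $\varepsilon>0$. The point $0$ is good.

If $\zeta$ is good, the left side of \eqref{holder} is $O(R^\delta)$. Apply Proposition \ref{gap}(a) with $O=\zeta+Q_r$, and then the submean value inequality for $|F(x,\cdot)|^p$. We obtain
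$$\|F_B\|_{L^p(X_R)}=O((\log R)^\kappa)\qquad\text{for every compact }B\subset\zeta+Q_r.$$
In particular, each point of $E$ at distance less than $r$ from $\zeta$ is good. As $r$ does not depend on $\zeta$, every point of $E$ is good. A finite cover of $E$ now gives (a).

(b) By (a), applied to $E'$, we have $\|F_{E'}\|_{L^p(X_R)}=O((\log R)^{N''})$ for some $N''$. Repeat the argument with $\theta N''<\delta$, with $\log R$ in place of $R$, and with Proposition \ref{gap}(b).

(c) By (b) with $p=\infty$, the functions $F(x,\cdot)$ form a normal family. Every limit of this family as $\rho(x)\to\infty$ vanishes on $Q^0$, and hence on $\Omega$. So $F\to0$ locally uniformly in $\zeta$. Now apply Proposition \ref{gap}(c) to a closed ball about $0$ and use continuity.
\end{proof}

We return to the Fock space. Let $A$ be as in Theorem \ref{main}.

\begin{lemma}\label{kernel}
The function $\tilde A(z,w)$ is holonomic, and for some $C,N,c>0$,
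$$|\tilde A(z,w)|\leq C(1+|z|^2)^Ne^{-c|z-w|^2}.$$
\end{lemma}
\begin{proof}
For one Toeplitz operator,
$$\widetilde{T_g}(z,w)=\Big(\frac\alpha\pi\Big)^n\int g(u)k_z(u)\overline{k_w(u)}e^{-\alpha|u|^2}dv(u).$$
The integrand is holonomic in $(z,w,u)$. Its modulus is
$$|g(u)|e^{-\frac\alpha2|u-z|^2-\frac\alpha2|u-w|^2}\leq|g(u)|e^{-\frac\alpha4|u-z|^2}e^{-\frac\alpha8|z-w|^2}.$$
This gives the estimate, and Lemma \ref{integral} gives holonomicity. Since $T_{\bar g}$ is a formal adjoint of $T_g$ on the common domain, we have
$$\widetilde{A_1A_2}(z,w)=\Big(\frac\alpha\pi\Big)^n\int\tilde A_2(z,u)\tilde A_1(u,w)\,dv(u).$$
So both properties pass to products, again by Lemma \ref{integral}.
\end{proof}

For $\zeta=(\zeta',\zeta'')\in\C^n\times\C^n$ put
\begin{equation}\label{pm}
\zeta^+=\zeta'+i\zeta'',\qquad\zeta^-=\overline{\zeta'}+i\overline{\zeta''}.
\end{equation}
The map $\zeta\mapsto(\zeta^-,\zeta^+)$ is a real linear isomorphism, and $\zeta^-=\zeta^+$ when $\zeta$ is real. Take $X=\C^n$, $\rho(x)=1+|x|^2$ and $\Omega=\C^{2n}$. Define
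\begin{equation}\label{FV}
F(x,\zeta)=\frac{\langle AK_{x+\zeta^-},K_{x+\zeta^+}\rangle}{\langle K_{x+\zeta^-},K_{x+\zeta^+}\rangle},\qquad V(x,y)=\tilde A(x,x+y).
\end{equation}
Then $F$ is holomorphic in $\zeta$, it equals $\tilde A(x+\zeta^+)$ for real $\zeta$, and
$$|F(x,\zeta)|=|\tilde A(x+\zeta^-,x+\zeta^+)|\,e^{\frac\alpha2|\zeta^+-\zeta^-|^2}.$$
By Lemma \ref{kernel}, $F$ satisfies the standing assumptions of Proposition \ref{propagate}. Also $V$ is holonomic and satisfies \eqref{apriori} for every $M$, with the same $N$. For each compact $B\subset\C^n$ there is a compact $E\subset\Omega$ with
\begin{equation}\label{VF}
\sup_{y\in B}|V(x,y)|\leq F_E(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}: $(2)\Rightarrow(3)$, and the case $p=\infty$]
Let $\tilde A\in L^p$ with $0<p\leq\infty$. Then $\|F\|_{R,Q^0}$ is bounded. By Proposition \ref{propagate}(b) and \eqref{VF}, $V\in L^p(X\times B)$ for every compact $B$. Proposition \ref{gap}(b), with $E=O=\R^{2n}$, gives $\eta^{M-L}V\in L^p$ for every $M$. Since $L$ does not depend on $M$, this is (3).

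For $p=\infty$, condition (3) gives
$$\sup_z\int|\tilde A(z,w)|\,dv(w)+\sup_w\int|\tilde A(z,w)|\,dv(z)<\infty.$$
So $A$ is bounded by Schur's test, as in \cite[Lemma 3.1]{WZ}. The implication $(1)\Rightarrow(2)$ is clear for $p=\infty$.
\end{proof}

\section{Schatten $p$-class}
In this section we finish the proof of Theorem \ref{main}. Let $0<p<\infty$ and $\Gamma=\mathbb Z^{2n}$. Recall that for $p\leq1$ the function $\|\cdot\|_{\Sp_p}^p$ is subadditive. Recall also the inequality
\begin{equation}\label{submean}
|f(z)e^{-\frac\alpha2|z|^2}|^p\leq C\int_{|z'-z|<1}|f(z')e^{-\frac\alpha2|z'|^2}|^pdv(z')
\end{equation}
for entire $f$; see \cite[Chapter 2]{Zhu}. It applies to $|\tilde A(z,w)|$ in each variable.

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
We split a matrix of $A$ into its diagonals, which is a discrete form of the argument in \cite[Section 4]{WZ}. By \eqref{submean}, condition (3) holds with $p=\infty$ too, so $A$ is bounded.

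Let $\Gamma'=\varepsilon\Gamma$ with $\varepsilon^2<\pi/\alpha$. Then $\{k_z\}_{z\in\Gamma'}$ is a frame for $F^2_\alpha$. For $n=1$ see \cite[Chapter 4]{Zhu}; the general case follows by taking tensor products. The analysis operator $\mathcal Cf=(\langle f,k_z\rangle)_{z\in\Gamma'}$ therefore has a bounded left inverse. So it suffices to show that $\mathcal CA\mathcal C^*\in\Sp_p$.

This operator has the matrix entries $\tilde A(z,w)$, $z,w\in\Gamma'$. It is the sum over $y\in\Gamma'$ of its diagonals $A_y$, which are weighted shifts. By (3) and \eqref{submean},
$$\|A_y\|_{\Sp_p}^p=\sum_{z\in\Gamma'}|\tilde A(z,z+y)|^p\leq C_M(1+|y|)^{-M}$$
for every $M$. Hence $\sum_yA_y$ converges in $\Sp_p$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
For $p\geq1$ this holds for every operator. Indeed, $A\mapsto\tilde A$ maps $\Sp_1$ to $L^1$ and $\Sp_\infty$ to $L^\infty$, and we can interpolate.

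Let $p<1$, $h\geq2$ and $x\in\C^n$. The Gram matrix of $\{k_z:z\in x+h\Gamma\}$ is bounded independently of $x$ and $h$. So the finite matrix $(\tilde A(z,w))$, with $z,w\in(x+h\Gamma)\cap X_R$, has $\Sp_p$ quasinorm at most $C\|A\|_{\Sp_p}$. Its diagonal is obtained by subtracting the other entries, each of which is a matrix of rank at most one. Hence
$$\sum_{z\in(x+h\Gamma)\cap X_R}|\tilde A(z)|^p\leq C+\sum_{z\in(x+h\Gamma)\cap X_R}\ \sum_{y\in h\Gamma\setminus\{0\}}|V(z,y)|^p.$$
Integrate over $x\in[0,h)^{2n}$ and apply \eqref{submean} in $y$. This gives
\begin{equation}\label{small}
\int_{X_R}|\tilde A|^pdv\leq Ch^{2n}+C\int_{X_R}\int_{|y|\geq h/2}|V(x,y)|^pdv(y)dv(x).
\end{equation}

We use \eqref{small} twice. First take $h=2R^\varepsilon$. By Lemma \ref{kernel} the last term is bounded. So $\|\tilde A\|_{L^p(X_R)}=O(R^\varepsilon)$ for every $\varepsilon>0$. Proposition \ref{propagate}(a), inequality \eqref{VF} and Proposition \ref{gap}(a) then give
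$$\|\eta^MV\|_{R,\C^n}=O((\log R)^\kappa)\qquad\text{for every }M,$$
with $\kappa$ independent of $M$.

Next take $h=2(\log R)^\varepsilon$. The last term of \eqref{small} is $O((\log R)^{p\kappa-2Mp\varepsilon})$, which is bounded for large $M$. So $\|\tilde A\|_{L^p(X_R)}=O((\log R)^\varepsilon)$ for every $\varepsilon>0$. By Proposition \ref{propagate}(b), $\tilde A=F(\cdot,0)$ is in $L^p$.
\end{proof}

\begin{proof}[Proof of the compactness criterion]
If $A$ is compact, then $\tilde A(z)\to0$, because $k_z\to0$ weakly. Conversely, if $\tilde A(z)\to0$, then Proposition \ref{propagate}(c) gives $|\tilde A(z)|\leq C(1+|z|^2)^{-\delta}$. So $\tilde A\in L^p$ for $p>n/\delta$, and $A\in\Sp_p$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Bounded symmetric domains}
We use the following standard facts; see \cite{Eng,Loos}. In its Harish-Chandra realization, $D$ is convex, circled and semialgebraic. Its Jordan triple determinant $h(z,w)$ is a polynomial in $z$ and $\bar w$, with no zeros on $\overline D\times D$. We have $h(rz,w)=h(z,rw)$ for real $r$. Also $0<h(z,z)\leq1$ on $D$, and $h(z,z)=0$ on $\partial D$. If $\nu_0$ is the genus and $\nu>\nu_0-1$, then
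$$d\mu=c\,h(z,z)^{\nu-\nu_0}dv,\qquad d\omega=h(z,z)^{-\nu_0}dv,\qquad K_z(w)=h(w,z)^{-\nu}.$$

The geodesic symmetry $\varphi_z$ which interchanges $0$ and $z$ is given by a formula which is semialgebraic in $(z,w)$. It satisfies
$$\int f\circ\varphi_z\,d\mu=\int f|k_z|^2d\mu,\qquad\widetilde{g\circ\varphi_z}=\tilde g\circ\varphi_z.$$
Put $U_zf=k_z\cdot f\circ\varphi_z$, and let $D(z,r)$ denote a ball of the Bergman metric.

\begin{proof}[Proof of Theorem \ref{bergman}]
The conditions on $\tilde g$ are necessary for the same reasons as in Section 4. For sufficiency, take $X=D$ and $\rho(z)=1/h(z,z)$. By \L ojasiewicz's inequality, $|h(w,z)|$ is at least a constant times a power of $h(z,z)$, uniformly in $w\in\overline D$. Hence
$$\int|g\circ\varphi_z|\,d\mu=\int|g||k_z|^2d\mu\leq C\rho(z)^N.$$
With the notation \eqref{pm}, let $\Omega=\{\zeta:\zeta^\pm\in D\}$. For $\zeta\in\Omega$ and $\xi\in\C^n$ define
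$$F(z,\zeta)=\int_D(g\circ\varphi_z)K_{\zeta^-}\overline{K_{\zeta^+}}\,d\mu,\qquad
V(z,\xi)=\int_Dg(\varphi_z(w))e^{-2\pi i\Re\langle w,\xi\rangle}d\mu(w).$$
Both functions are holonomic by Lemma \ref{integral}. To meet its hypothesis up to the boundary, multiply first by a power of $h(z,z)$, and in the case of $F$ also by powers of $h(\zeta^\pm,\zeta^\pm)$. We have $|V|\leq C\rho^N$, and $F$ satisfies the standing assumptions of Proposition \ref{propagate}.

Suppose that $\tilde g\in L^p(\omega)$. For real $\zeta$ and $b=\zeta^+$ we have $F(z,\zeta)=K_b(b)\tilde g(\varphi_z(b))$. As $\zeta$ runs over a small cube $Q^0$, the point $\varphi_z(b)$ stays in $D(z,1)$. The invariance of $\omega$ and Fubini's theorem show that $\rho^{\nu_0/p}F\in L^p(D\times Q^0)$. Proposition \ref{propagate}(b), applied to $\rho^{\nu_0/p}F$, gives $F_E\in L^p(\omega)$ for every compact $E\subset\Omega$.

Put $e_\xi(w)=e^{-\pi i\langle w,\xi\rangle}$, so that $e^{-2\pi i\Re\langle w,\xi\rangle}=e_\xi\overline{e_{-\xi}}$. The reproducing formula for $e_\xi(2\,\cdot)$ at the point $w/2$ reads
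$$e_\xi(w)=\int_De_\xi(2a)K_{a/2}(w)\,d\mu(a).$$
Therefore $|V(z,\xi)|\leq e^{C|\xi|}F_E(z)$, where $E=\{\zeta:\zeta^\pm\in\frac12\overline D\}$. Apply Proposition \ref{gap}(b) to $\rho^{\nu_0/p}V$, with $M=0$ and with all of $\C^n$ as the parameter set. We find $L$ such that $\eta^{-L}V\in L^p(d\omega\times dv)$. By H\"older's inequality,
$$m(z)=\int_{\C^n}|V(z,\xi)|\,\eta(\xi)^{-L-2n}dv(\xi)$$
is in $L^p(\omega)$.

Choose a smooth $\chi\geq0$, supported in $D(0,1)$, which depends only on the Bergman distance to $0$ and has $\int\chi\,d\omega=1$. Then $\int\chi(\varphi_z(w))\,d\omega(z)=1$ for all $w$. For bounded holomorphic $f_1,f_2$ we get
$$\int_Dgf_1\overline{f_2}\,d\mu=\int_D\Big(\int_D(g\circ\varphi_z)\,\psi_z\,d\mu\Big)d\omega(z),\qquad\psi_z=\chi\,U_zf_1\,\overline{U_zf_2}.$$
By Cauchy's estimates, the derivatives of $\psi_z$ up to any fixed order are bounded by
$$C\|f_1\|_{L^2(D(z,2),\mu)}\|f_2\|_{L^2(D(z,2),\mu)}.$$
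By Fourier inversion for $\psi_z$, the inner integral is at most $m(z)$ times a bound of this form. The Cauchy--Schwarz inequality and Fubini's theorem now give
$$\Big|\int_Dgf_1\overline{f_2}\,d\mu\Big|\leq C\langle T_{m'}f_1,f_1\rangle^{1/2}\langle T_{m'}f_2,f_2\rangle^{1/2},\qquad m'(w)=\int_{D(w,2)}m\,d\omega.$$

We have $m'\in L^p(\omega)$. So $T_{m'}\in\Sp_p$, by interpolation between the cases $p=1$ and $p=\infty$. The last inequality says that $T_g=T_{m'}^{1/2}ST_{m'}^{1/2}$ for a bounded operator $S$. Hence $T_g\in\Sp_p$.

Finally, suppose that $\tilde g\to0$ at $\partial D$. Then $F_{Q^0}$ is bounded and tends to zero as $\rho\to\infty$. Proposition \ref{propagate}(c) gives $|\tilde g(z)|\leq Ch(z,z)^\delta$. So $\tilde g\in L^p(\omega)$ for large finite $p$, and $T_g$ is compact.
\end{proof}

\section{Sharpness}
One family of symbols shows that neither hypothesis of Theorem \ref{main} can be omitted.

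\begin{proposition}
Let $\ell$ be a continuous function on $\R$ with $0\leq\ell(s)\leq C(1+|s|)^{1/2}$ and $\ell(s)\to\infty$ as $|s|\to\infty$. Write $z_1=x_1+ix_2$, and let
$$g(z)=\exp\Big(\frac{\ell(x_1)^2}{1+\alpha}+2i\ell(x_1)x_2-x_2^2\Big).$$
Then the Berezin transform of $T_g$ is bounded, but $T_g$ is not bounded on $F^2_\alpha$.
\end{proposition}
\begin{proof}
Since $|g|\leq Ce^{C|z|}$, each $gk_w$ is in $L^2(d\lambda_\alpha)$. Carrying out the Gaussian integration in the second real variable gives
\begin{multline*}
\Ht_tg(z)=\frac{1}{\sqrt{\pi t(1+t)}}\int_\R\exp\Big[\Big(\frac1{1+\alpha}-\frac t{1+t}\Big)\ell(s)^2\\
+\frac{2i\ell(s)x_2-x_2^2}{1+t}-\frac{(x_1-s)^2}{t}\Big]ds.
\end{multline*}
For $t=1/\alpha$ the coefficient of $\ell(s)^2$ vanishes, so $\Ht_{1/\alpha}g$ is bounded. For $t=3/(4\alpha)$ the coefficient is positive. On $x_2=0$ the integrand is then positive, and the integral tends to infinity with $|x_1|$. By the necessary condition of Berger and Coburn \cite{BC}, $T_g$ is unbounded.
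\end{proof}

If $\ell$ grows slowly enough, then $g$ is tempered, and its growth can be made as slow as we wish. If $\ell(s)=(1+s^2)^{1/k}$ with an integer $k\geq4$, then $g$ is holonomic and $|g(z)|\leq\exp\big((1+|z|)^{4/k}\big)$.

\end{document}
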